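\documentclass[10pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\T{\mathbb T}
\newcommand\Z{\mathbb Z}
\newcommand\ee{\mathrm e}
\newcommand\ii{\mathrm i}
\newcommand\df{\mathrm d}
\newcommand\eps{\varepsilon}
\newcommand\A{\mathcal A}
\newcommand\Cc{\mathcal C}
\newcommand\Dc{\mathcal D}
\newcommand\G{\mathcal G}
\newcommand\Lc{\mathcal L}
\newcommand\M{\mathcal M}
\newcommand\Qc{\mathcal Q}
\newcommand\Sc{\mathcal S}
\newcommand\Uc{\mathcal U}
\newcommand\X{\mathcal X}
\newcommand\Ord{\mathcal O}
\newcommand\Ot{\widetilde{\mathcal O}}
\newcommand\scp[2]{\langle#1,#2\rangle}
\DeclareMathOperator\sech{sech}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\im{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\paragr[1]{\medskip\noindent\textbf{\emph{#1.}}\quad}
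\newcommand\step[1]{\smallskip\noindent\emph{#1.}\ }

\begin{document}

\title{Exponentially small splitting of separatrices beyond the Melnikov
approximation for whiskered tori with frequency ratio of constant type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a pendulum and two rotors coupled by an analytic perturbation of
size $\mu$, and a whiskered torus with fast frequencies $(1,\Omega)/\sqrt\eps$.
For quadratic $\Omega$ and $\mu=\eps^r$, $r>3$, Delshams, Gonchenko and
Guti\'errez proved that the Melnikov function gives the size and the
transversality of the splitting of the whiskers. We treat the whole range $r>0$,
and also small $\mu$ independent of $\eps$, for every $\Omega$ of constant type.
When the phases of the perturbation vanish and the twist matrix satisfies a
positivity condition, which holds for the identity, we obtain asymptotic
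formulas. Each dominant harmonic is the Melnikov one times an explicit polynomial
in $\mu$. For large $\mu/\sqrt\eps$, the logarithm of this factor has the exact
order $(\mu/\sqrt\eps)^{1/6}$. For arbitrary phases and any isoenergetically
nondegenerate twist, the Melnikov estimates hold up to a factor of the same order
outside a small set of values of $\mu$, and such an exceptional set cannot be
avoided. In both cases there are exactly four primary homoclinic orbits, all
transverse, for $\eps$ away from the transition values.

\medskip\noindent\emph{Keywords}: splitting of separatrices, transverse homoclinic
orbits, small divisors, tree expansions.
\end{abstract}

\section{Introduction and setup}

\subsection{Background and state of the art}

The subject of this paper is the \emph{splitting of separatrices} of a
2-dimensional whiskered torus with fast frequencies
\[
  \omega_\eps=\frac{\omega}{\sqrt\eps},\qquad\omega=(1,\Omega),
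\]
under a Hamiltonian perturbation of size $\mu$. The term of first order in $\mu$
of the splitting is the Melnikov function, which is exponentially small in
$\eps$. If $\mu=\eps^r$, there is no a priori reason for it to dominate the other
terms. One would like to know the splitting for $r$ as small as possible, and
ideally for $\mu$ independent of $\eps$.

The usual approach goes back to Lazutkin \cite{Laz03}. One continues the whiskers
to a complex domain and shows there that the first order dominates. With two fast
frequencies the answer depends on the arithmetic of $\Omega$, as observed by
Sim\'o \cite{Sim94} and proved for a forced pendulum in \cite{DGJS97}. Versions of
Arnold's example were then treated by the Hamilton--Jacobi method
\cite{Sau01,LMS03} and with flow-box coordinates \cite{DG04}. The work closest to
ours is that of Delshams, Gonchenko and Guti\'errez \cite[Theorem~1]{DGG16}. For
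every quadratic $\Omega$ and $r>3$, they estimate the maximal splitting distance
for all small $\eps$, and the transversality for $\eps$ away from certain
transition values. The same authors estimate the distance for ratios of constant
type in \cite{DGG14}, and for three cubic frequencies, again with $r>3$, in
\cite{DGG20}. The higher orders have been studied through tree expansions in
\cite{Gal94,GGM99,Ste07}.

With a single fast frequency, the splitting is also understood in regimes where
the first order does not dominate. The Melnikov coefficient is then replaced by an
entire function of the amplitude \cite{Tre97,Gel97,BFGS12}. Gulkanov \cite{Gul26}
has recently obtained a result of this kind for one fast and one slow frequency,
and bounds the entire function from below by writing it as a series of nonnegative
Borel transforms. Positivity had been used for a similar purpose in \cite{GS01}.

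Here we find the splitting in the model of \cite{DGG16}, with two fast
frequencies, assuming no relation between the small parameters $\mu$ and $\eps$.
For $r<1/2$ the number of orders in $\mu$ that contribute is unbounded as
$\eps\to0$, and their sum can exceed the Melnikov prediction by more than any
power of $1/\eps$. The sum can be controlled because the dominant harmonics are
convergents of $\Omega$. A convergent has a smaller divisor than every shorter
integer vector, so the relevant terms are integrals without poles, and they have a
definite sign.

\subsection{Setup}\label{sect:setup}

In canonical coordinates $(x,y,\varphi,I)\in\T\times\R\times\T^2\times\R^2$, the
Hamiltonian is
\begin{gather}
  H=\scp{\omega_\eps}I+\tfrac12\scp{\Lambda I}I+\tfrac12y^2+\cos x-1
    +\mu\cos x\,f(\varphi),\label{eq:H}\\
  f(\varphi)=\sum_{k\in\Z^2\setminus\{0\}}f_k\,\ee^{\ii\scp k\varphi},\qquad
  f_k=\tfrac12\ee^{-\rho|k|-\ii\sigma_k},\qquad\sigma_{-k}=-\sigma_k,\label{eq:f}
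\end{gather}
where $\rho>0$ and $|\cdot|$ is the $\ell^1$ norm. In \cite{DGG16} the function
$f$ also has a constant term $f_0$. It is removed by rescaling time and momenta,
which replaces $(\eps,\mu)$ by $((1+\mu f_0)\eps,\ \mu/(1+\mu f_0))$. Our results
apply to that case with these new parameters.

The ratio $\Omega=[a_1,a_2,\dots]\in(0,1)$ is \emph{of constant type}: its partial
quotients are bounded, as happens for all quadratic irrationals. Equivalently,
\begin{equation}\label{eq:dioph}
  |b_k|\ge\gamma/|k|\quad(k\ne0),\qquad\text{where }b_k:=\scp k\omega .
\end{equation}
The symmetric matrix $\Lambda$ is \emph{isoenergetically nondegenerate}, that is,
\begin{equation}\label{eq:iso}
  \scp{\Lambda\omega^\perp}{\omega^\perp}\ne0,\qquad\omega^\perp:=(-\Omega,1).
\end{equation}
Some of our results use the quadrant $\Qc=(-\infty,0]\times[0,\infty)$ and the
\emph{positivity condition}
\begin{equation}\label{eq:P}
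  \Lambda\text{ maps a neighborhood of }\omega^\perp\text{ into }\Qc.
\end{equation}
Both conditions hold for every nonzero diagonal matrix with nonnegative entries.

The manifold $x=y=0$ is invariant. After rescaling, the motion on it has the
Hamiltonian $H'=\scp\omega I+\frac12\scp{\Lambda I}I+\mu\eps f$. We use
Kolmogorov's theorem in the following form (see \cite{HL19} for a version with
arbitrarily small loss of analyticity). For every $d>0$ and small real $\mu\eps$,
there is a real-analytic function $w^{\rm T}:\T^2\to\R^2$ with zero mean such that
\begin{equation}\label{eq:kam}
  \scp{\omega_\eps}{\partial_\theta}^2w^{\rm T}
  =-\mu\nabla f(\theta+\Lambda w^{\rm T}),\qquad
  w^{\rm T}=\Ord(\mu\eps)\ \text{ for }|\im\theta_j|<\rho-d/2 .
\end{equation}
(If $\det\Lambda=0$, apply the theorem to $H'+H'^2$, which is nondegenerate by
\eqref{eq:iso}. The frequency for $H'$ is then proportional to $\omega$. It equals
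$\omega$ because, for $0\ne e\in\ker\Lambda$, the quantity $\scp e\varphi$ has the
constant speed $\scp e\omega\ne0$.) Our whiskered torus is given by $x=y=0$,
$\varphi=\theta+\Lambda w^{\rm T}$, $I=\scp{\omega_\eps}{\partial_\theta}w^{\rm T}$.

Its whiskers are Lagrangian \cite{Eli94,LMS03}. We take the branches that follow
the separatrix $x_0(t)=4\arctan\ee^t$, $y_0(t)=2\sech t$. Their first
intersections with the section $x=\pi$ are graphs $I=I^{\rm u,s}(\varphi)$, and
the \emph{splitting function} is
\[
  \M(\varphi)=I^{\rm u}(\varphi)-I^{\rm s}(\varphi).
\]
Its zeros give the primary homoclinic orbits. At a zero, the \emph{transversality}
is measured by the eigenvalue $m^*$ of smallest modulus of the symmetric matrix
$\mathrm D\M$. Proposition~\ref{prop:L} relates $\M$ to the splitting potential in
flow-box coordinates.

Up to an exponentially small relative error, the dominant harmonics of the
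Melnikov potential have amplitudes
\[
  L_k=4\pi|\nu_k|\,\ee^{-\beta_k},\qquad\nu_k=\scp k{\omega_\eps},\qquad
  \beta_k=\rho|k|+\tfrac\pi2|\nu_k| .
\]
Let $S_1$ minimize the norm $\beta$ on $\Z^2\setminus\{0\}$, let $S_2$ minimize it
outside $\Z S_1$, and let $S_3$ minimize it outside $\Z S_1\cup\{\pm S_2\}$. We put
\[
  h_i(\eps)=\eps^{1/4}\beta_{S_i},\qquad i=1,2,3 .
\]
For quadratic $\Omega$ these are the functions $C_0h_i(\eps)$ of \cite{DGG16}, up
to $\Ord(\sqrt\eps)$, and the \emph{transition values} are those where $h_2=h_3$.
The \emph{resonant convergents} are the vectors $k^{(j)}=(-p_j,q_j)$, where
$p_j/q_j=[a_1,\dots,a_j]$. Let $\Sc$ be the set of those with
$\eps^{1/4}\beta_k\le h_2+1$. By Lemma~\ref{lm:arith}, this set has bounded
cardinality and we can take $S_1,S_2\in\Sc$.

\subsection{Main result}

To a resonant convergent $k$ we associate the polynomial
\begin{equation}\label{eq:Pk}
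  P_k(\mu)=\sum_{n=1}^{|k|}\frac{\mu^{n-1}}{n!}\sum_{T}\ \sum_{k_1+\dots+k_n=k}
  \ee^{-\ii\sum_v\sigma_{k_v}}\int_{\Uc_n}u_1\cdots u_n
  \prod_{e=\{v,v'\}}\frac{\scp{\Lambda k_v}{k_{v'}}}{(b_{k_e}/b_k-u_e)^2}\,\df u .
\end{equation}
Here $T$ runs over the trees with vertices $1,\dots,n$, the product is over the
edges of $T$, and the $k_v$ are nonzero integer vectors in $\Qc$. The simplex
$\Uc_n=\{u_v\ge0,\ \sum u_v=1\}$ carries the measure $\df u_1\cdots\df u_{n-1}$.
The symbols $k_e$ and $u_e$ denote the sums of $k_v$ and $u_v$ over one side of
$e$; either side gives the same value. The denominators are at least $1$, by
\eqref{eq:nopole} below. The polynomial does not depend on $\eps$, and
$P_k(0)=\ee^{-\ii\sigma_k}$.

We write
\[
  K=\eps^{-1/4},\qquad\chi=\frac{|\mu|}{\sqrt\eps},\qquad\eta=|\mu|+\eps^{1/4}.
\]
The letters $c,C$ denote positive constants independent of $\eps$, $\mu$ and the
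phases. The notation $a\preceq b$ means $a\le Cb$, and $a\sim b$ means
$a\preceq b\preceq a$.

\begin{theorem}[main result]\label{thm:main}
Assume \eqref{eq:dioph}, \eqref{eq:iso}, \eqref{eq:P} and $\sigma_k=0$ for all $k$.
Given $\vartheta>0$, there are $\eps_0,\mu_0>0$ such that the following holds for
all $0<\eps\le\eps_0$ and $0<\mu\le\mu_0$.
\begin{itemize}
\item[\rm(a)] For $k\in\Sc$ one has
$\exp\{c\chi^{1/6}\}\preceq P_k(\mu)\preceq\exp\{C\chi^{1/6}\}$, and
\[
  \max_{\T^2}|\M|\sim\frac\mu{\sqrt\eps}\,\max_{k\in\Sc}P_k(\mu)\,\ee^{-\beta_k}.
\]
If $h_2-h_1\ge\vartheta$, then
$\max|\M|=\mu\,|S_1|\,L_{S_1}P_{S_1}(\mu)\,(1+\Ord(\eta^{1/3}))$.
\item[\rm(b)] If $h_3-h_2\ge\vartheta$, then $\M$ has exactly $4$ zeros. They are
simple, with $|m^*|\succeq\mu\sqrt\eps\,\min_{i=1,2}L_{S_i}P_{S_i}(\mu)$.
\item[\rm(c)] If $h_3-h_2\ge\vartheta$ and $h_2-h_1\ge\vartheta$, then at each zero
\[
  |m^*|=\frac{\mu\,L_{S_2}P_{S_2}(\mu)}{\scp{S_1}{S_1}}\,(1+\Ord(\eta^{1/3})).
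\]
\end{itemize}
\end{theorem}

To compare with \cite{DGG16}, define the deviations $\Delta_1,\Delta_2$ from the
Melnikov estimates by
\[
  \max_{\T^2}|\M|=\frac\mu{\eps^{1/2}}
  \exp\Big\{-\frac{h_1(\eps)}{\eps^{1/4}}+\Delta_1\Big\},\qquad
  |m^*|=\mu\,\eps^{1/4}\exp\Big\{-\frac{h_2(\eps)}{\eps^{1/4}}+\Delta_2\Big\}.
\]
The estimates of \cite{DGG16} say that $\Delta_i=\Ord(1)$ for $r>3$. Parts (a) and
(c) give
\[
  c\chi^{1/6}-C\le\Delta_i\le C\chi^{1/6}+C .
\]
Thus for $0<r<1/2$ the exponent has a second term, of exact order
$\eps^{-(1-2r)/12}$. For fixed $\mu$ its order is $\eps^{-1/12}$. The next theorem
shows that the same scale bounds the deviations for the whole family
\eqref{eq:H}--\eqref{eq:f}. By Theorem~\ref{thm:main}, its exponent $1/6$ is
optimal.

\begin{theorem}\label{thm:general}
Assume \eqref{eq:dioph} and \eqref{eq:iso}. Given $\vartheta>0$, there are
$\eps_0,\mu_0>0$ such that the following holds for $0<\eps\le\eps_0$.
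\begin{itemize}
\item[\rm(a)] For all phases and all $0<\mu\le\mu_0$, one has
$\Delta_1\le C(1+\chi^{1/6})$.
\item[\rm(b)] Take any phases, $0<\bar\mu\le\mu_0$ and $\eps\le\delta\le1/2$, and
put $\Delta=C(1+\chi^{1/6})\ln(1/\delta)$. There is a set of measure at most
$\delta\bar\mu$, which is empty if $\bar\mu\le c\sqrt\eps$, such that every
$\mu\in[\bar\mu/2,\bar\mu]$ outside it has the following properties. First,
$|\Delta_1|\le\Delta$. If $h_3-h_2\ge\vartheta$, then $\M$ has exactly $4$ zeros,
all simple, with $\Delta_2\ge-\Delta$. If in addition $h_2-h_1\ge\vartheta$, then
$|\Delta_2|\le\Delta$.
\item[\rm(c)] The exceptional set cannot be removed. If \eqref{eq:P} holds and
$h_2-h_1\ge\vartheta$, there are phases and a value $\mu\sim\sqrt\eps$, both
depending on $\eps$, for which $\Delta_1\le-c\,\eps^{-1/4}$.
\end{itemize}
\end{theorem}

\noindent\textbf{Remarks.}
\begin{enumerate}
\item In \cite{DGG16} the number of zeros is a multiple of $4$, and was found
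numerically to be $4$ in all the cases explored.
\item Near $h_1=h_2$ we only bound $|m^*|$ from below, because at a saddle the two
dominant harmonics may cancel in the trace of $\mathrm D\M$.
\item As in \cite{DGG16}, we do not count the zeros near the transition values. For
general phases or general $\Lambda$, the polynomials $P_k$ still give the dominant
harmonics when $\chi$ is bounded (Proposition~\ref{prop:E}(b)). For
$\chi\to\infty$ we prove in that generality only the bounds of
Theorem~\ref{thm:general}, and not an asymptotic formula.
\end{enumerate}

\paragr{Organization of the paper}
Section~\ref{sect:arith} contains the arithmetic of the dominant harmonics. In
Section~\ref{sect:search} we construct an approximate homoclinic whisker whose
error is exponentially small, and compute the harmonics of this error by a tree
expansion. In Section~\ref{sect:justif} we show that they are the harmonics of the
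splitting, and prove the theorems.

\section{Vectors with ratio of constant type}\label{sect:arith}

We use standard facts on continued fractions \cite[Ch.~I]{Sch80}. One has
$k^{(j+1)}=a_{j+1}k^{(j)}+k^{(j-1)}$, two consecutive convergents form a basis of
$\Z^2$, and $|q\Omega-p|\ge|b_{k^{(j)}}|$ for $0<q<q_{j+1}$. In our case also
$|b_{k^{(j)}}|\sim1/|k^{(j)}|$. Let $\ell(k)=\scp k{(-1,1)}$, so that
$|\ell(k)|\le|k|$, and $\ell(k)=|k|$ exactly on $\Qc$.

\begin{lemma}\label{lm:arith}
\begin{itemize}
\item[\rm(a)] There is $c_0\in(0,1)$ such that, for $j\ge3$ and
$k\notin\{0,\pm k^{(j)}\}$,
\[
  \max\big(|k|/|k^{(j)}|,\ |b_k|/|b_{k^{(j)}}|\big)\ge1+c_0 .
\]
\item[\rm(b)] For small $\eps$ one has $h_i\sim1$, and $|k|\sim|\nu_k|\sim K$ for
$k\in\Sc$. Every nonzero $k\notin\pm\Sc$ satisfies $\beta_k\ge(h_1+c)K$. One can
choose $S_1,S_2\in\Sc$ with $\det(S_1,S_2)=\pm1$.
\item[\rm(c)] For $X\ge1$ and $b\in\R$, one has
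$\sum_{k}\ee^{-|k|/X}\min((b_k+b)^{-2},X^2)\preceq X^2$. In particular,
$\sum_{0<|k|\le X}b_k^{-2}\preceq X^2$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Put $s=|k^{(j-1)}|/|k^{(j)}|$ and
$t=-b_{k^{(j-1)}}/b_{k^{(j)}}=a_{j+1}+[a_{j+2},\dots]$. Then $s\ge c$ and
$t\ge1+c$. Up to sign, $k=xk^{(j)}+yk^{(j-1)}$ with integers $x$ and $y\ge0$, and
the two quotients are at least $|x+ys|$ and $|x-yt|$. If $y=0$ they are at least
$2$. If $y\ge1$, the first is at least $1+s$ when $x\ge1$, and the second is at
least $t$ when $x\le0$.

(b) There are two consecutive convergents of length $\sim K$, so $h_i\preceq1$. By
\eqref{eq:dioph}, any $k\ne0$ with $\beta_k\preceq K$ has $|k|\sim|\nu_k|\sim K$.
Write it, up to sign, as $(-p,q)$ with $q_j\le q<q_{j+1}$. Then both quotients in
(a) are at least $1$, so $\beta_k\ge\beta_{k^{(j)}}+cK$ unless $k=k^{(j)}$. This
proves the first two sentences, and shows that we can take $S_1=k^{(j)}$ for some
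$j$.

If $k=xk^{(j)}+yk^{(j-1)}$ with $y\ge2$, and $x'$ is the integer nearest to $x/y$,
then $x'k^{(j)}+k^{(j-1)}$ has norm at most $\beta_k/y+\beta_{S_1}/2\le\beta_k$.
(This is the classical argument for the successive minima of a plane lattice.) So
we may look for $S_2$ on the line $y=1$. There
$\beta_k\ge\rho|S_1|\,|x+s|+\frac\pi2|\nu_{S_1}|\,|x-t|$, with equality for
$-1\le x\le a+1$, where $a=a_{j+1}$. The right side is affine on $[0,a]$, so its
minimum over $\Z$ is attained in $\{-1,0,a,a+1\}$. The values $0$ and $a$ give
$k^{(j\mp1)}$. The value $-1$ improves on $0$ only if $s>1/2$; then $a_j=1$ and the
vector is $-k^{(j-2)}$. The value $a+1$ improves on $a$ only if $t-a>1/2$; then
$a_{j+2}=1$ and the vector is $k^{(j+2)}$.

(c) Tile the plane by squares of side $X$. In each square the numbers $b_k$ are
$c/X$-separated, by \eqref{eq:dioph}.
\end{proof}

Suppose that $k^{(j)}=k'+k''$ with $k',k''\in\Qc\setminus\{0\}$. Both summands are
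shorter than $k^{(j)}$, so both have a larger divisor. Hence
\begin{equation}\label{eq:nopole}
  |b_{k'}/b_{k^{(j)}}-u|\ge1\qquad\text{for }0\le u\le1 .
\end{equation}

\section{Searching for the asymptotic formula}\label{sect:search}

In this section $\mu$ is complex, with $|\mu|\le\mu_0$. We use a small constant
$d>0$, to be fixed in Section~\ref{sect:justif}. After it we choose $z\in(0,d]$
small, then $\kappa\ge1/z$ large, and finally $\mu_0$ and $\eps_0$ small.

\subsection{An approximate homoclinic whisker}

Put $q=(x,\varphi)$, $p=(y,I)$, $J=\mathrm{diag}(1,\Lambda)$,
$V=(1+\mu f)\cos x$ and $F=-\nabla V$. The equations of motion are
$\dot q=Jp+(0,\omega_\eps)$, $\dot p=F(q)$. For a function $U(t,\theta)$ we denote
its Fourier coefficients in $\theta$ by $U_k(t)$ and its mean by $\overline U$, and
we put $\widetilde U=U-\overline U$. Let
$D=\partial_t+\scp{\omega_\eps}{\partial_\theta}$. A kernel $G$ on $\R$ acts by
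\[
  (G*U)(t,\theta)=\int_\R G(s)\,U(t-s,\theta-\omega_\eps s)\,\df s .
\]

We shall invert $D^2$ only on frequencies larger than about $Z=zK$. Fix a nonzero
even Schwartz function $\lambda_0\ge0$ whose Fourier transform is supported in
$[-1,1]$. Let $\lambda_1(s)$ be the multiple of $\lambda_0(Zs)\ee^{-s^2}$ with
integral $1$, and put
\[
  \lambda=\lambda_1*\lambda_1,\qquad
  G(s)=-\int_{|s|}^\infty(s'-|s|)\,\lambda(s')\,\df s' .
\]
Then $G''=\delta_0-\lambda$, so $D^2(G*U)=U-\lambda*U$. The integrals of $|G|$,
$|G'|$ and $\lambda$ against $(1+Z|s|)^2\ee^{|s|}$ are $\Ord(Z^{-2})$,
$\Ord(Z^{-1})$ and $\Ord(1)$. The operator $G*$ multiplies
$\ee^{\ii\scp k\theta-\ii\xi t}$ by $-g(\nu_k-\xi)$, where
\begin{equation}\label{eq:g}
  0\le g(\zeta)=\frac{1-\widehat\lambda_1(\zeta)^2}{\zeta^2}
  \le\min(\zeta^{-2},CZ^{-2}),\qquad
  \widehat\lambda_1(\zeta)=\Ord(\ee^{-Z^2/4})\ \text{ for }|\zeta|\ge2Z .
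\end{equation}
By \eqref{eq:dioph}, $0<|\nu_k|<2Z$ implies $|k|\ge\gamma K/2z$. Hence, for $z$
small, $|\nu_k|\ge2Z$ on $\Sc$, and for holomorphic $U(\theta)$ with zero mean
\begin{equation}\label{eq:tiny}
  \sup_{|\im\theta_j|<\rho'-d/2}|\lambda_1*U|
  \le\ee^{-2h_1K}\sup_{|\im\theta_j|<\rho'}|U| .
\end{equation}

Let $\Pi=\{|\im t|<\pi/2-\kappa/K\}$ and $\varpi(t)=1+|\sech t|$, so that
$\varpi\le CK/\kappa$ on $\Pi$. Let $\X_j$ be the space of holomorphic functions
$U$ on $\Pi\times\{|\im\theta_1|,|\im\theta_2|<\rho-d\}$ that have limits
$U^\pm(\theta)$ as $\re t\to\pm\infty$ and a finite norm
\[
  \|U\|_j=\max_\pm\big(\sup|U^\pm|
  +\sup\,\varpi^{-j}\ee^{\pm\re t/2}\,|U-U^\pm|\big).
\]
Products map $\X_i\times\X_j$ to $\X_{i+j}$ boundedly, and
$\sin x_0,\cos x_0\in\X_2$.

\begin{proposition}\label{prop:w}
There is a $\C^3$-valued $w\in\X_2$ with $\|w\|_2\preceq|\mu|\eps$ such that
$q=(x_0(t),\theta)+Jw$ and $p=(y_0(t),0)+Dw$ satisfy
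\begin{equation}\label{eq:approx}
  \widetilde w=G*\widetilde F,\qquad Dq=Jp+(0,\omega_\eps),\qquad Dp=F-R,\qquad
  R=\lambda*\widetilde F+\alpha\sech^2t,
\end{equation}
where $F$ stands for $F\circ q$ and $\alpha\in\C^3$. The function $w$ is
holomorphic in $\mu$, real for real $\mu$, and continuous in the phases. Its limits
are $w^\pm=(0,\ c^\pm+w^\circ(\theta+\Lambda c^\pm))$, where $c^\pm\in\C^2$ and
$w^\circ$ is the small solution of $w^\circ=G*\widetilde{F^\circ}$, with
$F^\circ=-\mu\nabla f(\theta+\Lambda w^\circ)$.
\end{proposition}

\begin{proof}
We first define an operator $\G$ on functions $U(t)\in\X_4$. Subtract
$\sum_\pm U^\pm(1\pm\tanh t)/2$ and then a term $\alpha\sech^2t$, chosen so that the
result $U^1$ satisfies $\int_\R U^1_x\sech t\,\df t=0$ and
$\int_\R U^1_\varphi\,\df t=0$. Set
\[
  (\G U)_x=\sech t\int_0^t\cosh^2s\int_{-\infty}^sU^1_x\sech s'\,\df s'\,\df s,
  \qquad
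  (\G U)_\varphi=\int_0^t\!\int_{-\infty}^sU^1_\varphi\,\df s'\,\df s .
\]
These solve $w_x''-w_x\cos x_0=U^1_x$ and $w_\varphi''=U^1_\varphi$. The inner
integrals may be taken horizontally from either end of $\Pi$, so they are
$\Ord(\varpi^4\ee^{-3|\re s|/2})$ and $\Ord(\varpi^3\ee^{-|\re s|/2})$ times
$\|U\|_4$. Taking the outer ones along the segment $[0,t]$, we get
$\|\G U\|_2\preceq\|U\|_4$ and $(\G U)_x^\pm=0$.

Write $F((x_0,\theta)+Jw)=(\sin x_0+w_x\cos x_0,\,0)+N_0+N_1(w)$, where
$N_0=\mu(f\sin x_0,-\cos x_0\nabla f)$ has zero mean and $N_1(0)=0$. On a ball
$\|w\|_2\preceq|\mu|\eps$ we have $\|w\|_0\preceq|\mu|K^{-2}$, so
$N_1:\X_2\to\X_4$ has Lipschitz constant $\Ord(\mu)$. Since
$\varpi(t-s)\preceq(1+Z|s|)\varpi(t)$, we also have
$\|G*U\|_2\le C(z\kappa)^{-2}\|U\|_4$, with $C$ independent of $z$ and $\kappa$.
Therefore
\[
  w\longmapsto G*\widetilde F+\G\,\overline{N_1(w)}
\]
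has Lipschitz constant at most $1/2$. Its value at $0$ is $G*N_0$. In the $k$-th
harmonic $\int G(s)\ee^{-\ii\nu_ks}N_{0,k}(t-s)\,\df s$ we integrate by parts twice,
noting that a derivative of $N_0$ costs a factor $\varpi\preceq Z$. The norm of this
harmonic is then $\preceq|\mu|\,|k|\ee^{-\rho|k|}\nu_k^{-2}$, and so
$\|G*N_0\|_2\preceq|\mu|\eps$. This gives a fixed point $w$.

To obtain \eqref{eq:approx} it remains to see that the limits of
$\overline{N_1(w)}$ vanish. Letting $\re t\to\pm\infty$ gives
$\sup|w^\pm_x|\preceq Z^{-2}\sup|w_x^\pm|$, so $w_x^\pm=0$. By uniqueness,
$w^\pm_\varphi$ has the stated form. The derivatives of
$f(\theta+\Lambda w^\circ)$ have zero mean, so the mean of $F^\circ$ equals
\[
  -\overline{F^\circ\cdot\Lambda\partial_\theta w^\circ}
  =\sum_k\ii k\,g(\nu_k)\scp{\Lambda F^\circ_k}{F^\circ_{-k}} .
\]
This is zero by the symmetry $k\mapsto-k$.
\end{proof}

For $k\ne0$, the harmonic of the splitting will be read from
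\begin{equation}\label{eq:Ak}
  \A_k=\frac\ii{\nu_k}\int_\R F_{\varphi,k}'(t)\,\ee^{\ii\nu_kt}\,\df t\in\C^2,
  \qquad
  \frac{\scp{\A_k}k}{\ii\scp kk}=:\frac{\mu L_k}2\,E_k(\mu).
\end{equation}
The function $E_k$ is holomorphic in $\mu$. The rest of this section proves the
following.

\begin{proposition}\label{prop:E}
For $k\in\Sc$ and $|\mu|\le\mu_0$:
\begin{itemize}
\item[\rm(a)] $|E_k(\mu)|+|P_k(\mu)|\preceq\exp\{C\chi^{1/6}\}$;
\item[\rm(b)] $|E_k(\mu)-P_k(\mu)|\preceq\eta^{1/3}\exp\{C\chi^{1/6}\}$;
\item[\rm(c)] if \eqref{eq:P} holds, the phases vanish and $\mu>0$, then
$P_k(\mu)\succeq\exp\{c\chi^{1/6}\}$ and $E_k=P_k\,(1+\Ord(\eta^{1/3}))$.
\end{itemize}
\end{proposition}

We fix $k\in\Sc$ and assume $\nu:=\nu_k>0$. The other sign is treated by changing
$\xi$ into $-\xi$ below.

\subsection{Tree expansion of the harmonics}

The mean $\overline w_\varphi$ may have different limits at $\pm\infty$. To make its
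Fourier transform a measure, we multiply it by $\sech(t/t_0)$, with
$t_0=\ee^{K^2}$, and solve $\widetilde w=G*\widetilde F$ again on $\R\times\T^2$.
On this real domain the equation is a contraction with constant $\Ord(Z^{-2})$, also
for sup norms with weights $\varrho$ such that
$\varrho(t+s)\preceq\ee^{|s|}\varrho(t)$. Differentiating it, we find that
$\partial_t^2F_\varphi=\Ord(\mu(\ee^{-|t|/2}+t_0^{-2}\ee^{-|t|/t_0}))$ for both the
old and the new force. We also find that $\partial_tF_\varphi$ changes by
$\Ord(\mu(1+t^2)t_0^{-2})$. Split \eqref{eq:Ak} at $|t|=K^2$ and integrate the outer
part by parts. This shows that $\A_k$ changes by $\Ord(\mu\ee^{-K^2/2})$, which is
negligible. We use the modified mean until the end of Section~\ref{sect:search}.

From now on, a \emph{tree} $T$ has vertices $1,\dots,n$, a root $o$, momenta
$k_v\in\Z^2$ with sum $k$, and a type for each edge, \emph{rotor} or
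\emph{pendulum}. A subscript $e$ indicates the sum over the vertices that the edge
$e$ separates from the root. We require $k_e\ne0$. We put
$c_e=\scp{\Lambda k_v}{k_{v'}}$ for a rotor edge $\{v,v'\}$, and $c_e=-1$ for a
pendulum edge. To a vertex with $j$ pendulum edges we attach the function
\[
  U_v(t)=-\cos^{(j)}(x_0+\overline w_x)\,\ee^{\ii\scp{k_v}{\Lambda\overline w_\varphi}}
  =\int_\R\ee^{-\ii\xi t}\,\widehat U_v(\df\xi).
\]
Put $V_0=1$, and $V_{k'}=\mu f_{k'}$ for $k'\ne0$. Expanding $F$ in powers of
$\widetilde w$ and iterating $\widetilde w=G*\widetilde F$ gives the usual sum over
labelled trees:
\begin{equation}\label{eq:tree}
  \A_k=2\pi\sum_T\frac{\ii k_o}{n!}\prod_vV_{k_v}\prod_ec_e
  \int_{\sum\xi_v=\nu}\ \prod_eg(\nu_{k_e}-\xi_e)\prod_v\widehat U_v(\df\xi_v).
\end{equation}
Convergence is checked below. Call $v$ \emph{null} if $k_v=0$. In a nonzero term, a
null vertex is neither the root nor a leaf, and all its edges are of pendulum type.
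We consider only such trees.

Let $\xi_\pm=\max(\pm\xi,0)$, and let $\varsigma$ be the measure
$\delta_0+K^{-3}\min(t_0,1/|\xi|)\,\df\xi$ on $[-1,1]$, which has mass at most $2$.
We claim that
\begin{equation}\label{eq:vertex}
  \big|\ee^{\pi\xi/2}\,\widehat U_v(\df\xi)-2(-\ii)^j\xi_+\df\xi\big|
  \preceq\ee^{C(|k_v|+|\xi|)/K}\big(\ee^{-2\xi_-}\df\xi+\varsigma(\df\xi)\big).
\end{equation}
Indeed, $-\cos x_0$ and $\sin x_0$ have the transforms
$-\delta_0+\xi\,\df\xi/\sinh(\pi\xi/2)$ and $-\ii\xi\,\df\xi/\cosh(\pi\xi/2)$, which
satisfy \eqref{eq:vertex}. Let $e_v$ be the exponential factor in $U_v$, and recall
that $|\overline w|\preceq K^{-4}\varpi^2$. Omitting factors $\ee^{C|k_v|/K}$, we
have for $|\im t|\le\pi/2-2\kappa/K$
\begin{gather*}
  U_v=-\cos^{(j)}x_0-(e_v-1)\cos^{(j)}0+\Ord(K^{-3}\varpi^4\ee^{-|\re t|/2}),\\
  |e_v'|\preceq K^{-3}\big(\varpi^3\ee^{-|\re t|/2}+t_0^{-1}\ee^{-|\re t|/t_0}\big).
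\end{gather*}
The remainder and $e_v'$ have bounded $L^1$ norms on horizontal lines. Shifting the
contour handles the remainder, and also $e_v-1$ for $|\xi|\ge1$. For $|\xi|\le1$ we
use that $e_v-1$ and $e_v'$ have norms $\Ord(K^{-3}t_0)$ and $\Ord(K^{-3})$ in
$L^1(\R)$. This proves \eqref{eq:vertex}.

The integral in \eqref{eq:tree} is well defined, because $1=\sum_v\xi_v/\nu$ on the
hyperplane and each $\xi\widehat U_v$ has a bounded continuous density. There are
$(n-2)!/\prod(\deg v-1)!$ labelled trees with given degrees, so
\begin{equation}\label{eq:cayley}
  \textstyle\sum\prod_v(\deg v)!\le C^nn!\,,
\end{equation}
the sum being over the underlying graphs. Using also $g\preceq K^{-2}$ and
$\sum_{k'}|k'|^j\ee^{-\rho|k'|/2}\le C^{j+1}j!$, we see that the trees with $n$
vertices contribute at most $|\mu|C^nK^{2-2n}$. Thus the expansion converges
absolutely, and for any fixed $c_1>0$ the trees with $n>c_1K$ contribute
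$\Ord(\ee^{-K})$ to $E_k$.

For a tree, let $n_0$ be the number of null vertices and put
$\tau=\sum_v(|k_v|-\ell(k_v))=\sum_v|k_v|-|k|$. By \eqref{eq:g},
$\nu^2g(\nu y)\le g_*(y):=\min(y^{-2},C_*)$ with a constant $C_*\ge1$. We define the
\emph{weight}
\[
  W(T)=\frac{|\mu|^{n-n_0-1}2^{n_0}}{n!}\,\frac{|k_o|}{|k|}\,\ee^{-\rho\tau/2}\,
  \Gamma(T)\prod_e|c_e|,\qquad
  \Gamma(T)=\int_{\Uc_n}\prod_vu_v\prod_eg_*\Big(\frac{b_{k_e}}{b_k}-u_e\Big)\df u .
\]
Let $E(T)$ be the contribution of $T$ to $E_k$. Let $E^0(T)$ be the same quantity
with each $\widehat U_v$ replaced by $2(-\ii)^j\xi_+\ee^{-\pi\xi/2}\df\xi$. The
exponential factors multiply to $\ee^{-\beta_k-\rho\tau}$, so the substitution
$\xi=\nu u$ gives $|E^0(T)|\preceq W(T)$.

\begin{lemma}\label{lm:xi}
If $c_1$ is small and $n\le c_1K$, then
$|E(T)-E^0(T)|\preceq(\ee^{Cn^2/K}-1)\,W(T)$.
\end{lemma}

\begin{proof}
Let $\Phi(\xi)=\prod_eg_*((\nu_{k_e}-\xi_e)/\nu)$. The function $\ln\Phi$ is
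Lipschitz in the $\ell^1$ norm, with constant $Cn/K$. The product over $v$ of the
factors $\ee^{C(|k_v|+|\xi_v|)/K}$ in \eqref{eq:vertex} is
$\preceq\ee^{\rho\tau/2}\prod_v\ee^{(\xi_v)_-}$. So it suffices to prove that
\begin{equation}\label{eq:xi}
  \int_{\sum\xi_v=\nu}\Phi\prod_v
  \big((\xi_v)_+\df\xi_v+C\ee^{-(\xi_v)_-}\df\xi_v+C\varsigma(\df\xi_v)\big)
  \le\ee^{Cn^2/K}\nu^{2n-1}\Gamma(T).
\end{equation}
For $a\ge1$ let $\Psi_a(\xi)=\int_0^\infty(\xi+y)_+\,\ee^{-y/a}\,\df y/a$. This
function equals $\xi+a$ for $\xi\ge0$ and $a\ee^{\xi/a}$ for $\xi<0$. It dominates
the first two terms when $a$ is large, and $\ln\Psi_a$ is $1$-Lipschitz.

Expand the product according to the vertices that carry $\varsigma$. Since $n<\nu$,
some vertex does not. Move each variable that carries $\varsigma$ to an arbitrary
point of $[0,1]$, and compensate at that vertex. Each move changes the integrand by
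a bounded factor. Hence $\varsigma$ can be replaced by $C\mathbf 1_{[0,1]}\df\xi$,
and for a larger constant $a$ the left side of \eqref{eq:xi} is at most
$\int\Phi\prod\Psi_a(\xi_v)$.

Now fix the variables $y_v$, with sum $Y$, and substitute $\xi_v+y_v=(\nu+Y)u_v$.
Then $|\xi-\nu u|\le2Y$, so the integral in $\xi$ is at most
$(\nu+Y)^{2n-1}\ee^{CnY/K}\Gamma(T)$. Averaging over the $y_v$ gives
$(1-Cn/K)^{-n}\nu^{2n-1}\Gamma(T)$, as required.
\end{proof}

Call $T$ \emph{monotone} if all its edges are of rotor type and all $k_v$ lie in
$\Qc\setminus\{0\}$. For such a tree, let $P(T)$ be $E^0(T)$ with $g(\zeta)$
replaced by $\zeta^{-2}$. By \eqref{eq:nopole} and \eqref{eq:g}, and because the
vectors $k_o$ add up to $k$ as the root varies,
\begin{equation}\label{eq:mono}
  |P(T)|\preceq W(T),\qquad|E^0(T)-P(T)|\preceq\ee^{-K}W(T),\qquad
  \sum_{T\text{ monotone}}P(T)=P_k(\mu).
\end{equation}

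\subsection{Upper bound for the sum over trees}

Put $\bar b_e=\max(|b_{k_e}|,1/K)$. Since $|b_k|\sim1/K$, we have
\begin{equation}\label{eq:edge}
  g_*(b_{k_e}/b_k-u_e)\preceq(K\bar b_e)^{-2},\qquad
  \int_{\Uc_n}\prod_vu_v\,\df u=\frac1{(2n-1)!} .
\end{equation}
Call $v$ \emph{backward} if $\ell(k_v)\le0$, and let $n_-$ be the number of such
vertices. Their lengths $|k_v|$ add up to at most $\tau$. A version of Siegel's
counting argument \cite{Sie42} gives, for all $s>0$,
\begin{equation}\label{eq:siegel}
  \#\{e:|b_{k_e}|<s\}\le Cs(K+\tau)+n_- .
\end{equation}
To see this, cut these edges. The pieces form a rooted tree, and we must count
those other than the root piece. If such a piece has at most one child, its total
momentum $k'$ satisfies $|b_{k'}|<2s$. When $k'\ne0$, which is always so for a piece
without children, we get $|k'|\ge\gamma/2s$. There are therefore at most
$2s(|k|+\tau)/\gamma$ such pieces. When $k'=0$, the piece contains a backward
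vertex. Finally, the pieces with several children are fewer than those with none.

\begin{lemma}\label{lm:upper}
For $n\le|k|$, the trees with $n$ vertices satisfy
\[
  \sum_T\ee^{\rho\tau/8}\,W(T)
  \le C^n\Big(\frac\chi{n^6}+|\mu|+\frac1{n^2}\Big)^{n-1}.
\]
This remains true if $|c_e|$ is replaced by $C|k_v||k_{v'}|$ on the rotor edges.
\end{lemma}

\begin{proof}
Let $X=C_1K/n$, with $C_1$ so large that the factors $\ee^{C\tau/X}$ below have
product at most $\ee^{\rho\tau/4}$. Integrating \eqref{eq:siegel} against $\df s/s$
over $1/K\le s\le1/X$ gives
\[
  \prod_e\bar b_e^{-2}\le C^n\ee^{C\tau/X}\,n^{2n_-}\prod_e\min(b_{k_e}^{-2},X^2).
\]
For a vertex with $j$ rotor edges we use $|k_v|^j\le j!\,X^j\ee^{|k_v|/X}$. If the
vertex is backward we use $|k_v|^j\le j!\,C^j\ee^{\rho|k_v|/8}$ instead. In this way
each edge produces at most $X^2$. It produces at most $X$ if its end farther from
the root is backward, and $1$ if that end is null. Since $\sum|k_v|=|k|+\tau$,
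\[
  \frac{|k_o|}{|k|}\prod_v\ee^{|k_v|/X}\le C^n\ee^{C\tau/X}\prod_v\ee^{-|k_v|/X}.
\]
The momentum of the root is determined by the others. We sum over each of these
with the momenta of its descendants fixed, which gives $CX^2$ by
Lemma~\ref{lm:arith}(c). The factorials are absorbed by \eqref{eq:cayley}. With
\eqref{eq:edge}, each vertex other than the root contributes at most
\[
  C\,\frac{X^2}{n^2K^2}\big(|\mu|X^2+|\mu|Xn^2+n^2\big)
  \preceq\frac\chi{n^6}+\frac{|\mu|K}{n^3}+\frac1{n^2}.
\]
The three terms correspond to a vertex that is not backward, backward but not null,
and null. The middle term is at most $\chi/n^6+|\mu|$. The root contributes at most
$n^2\le C^n$.
\end{proof}

\subsection{Dominant trees}

A bound with an unspecified factor $C^n$ cannot exclude cancellations when $n$ is
large. We therefore compare each tree directly with a positive one, in the manner of
a Peierls argument.

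Let $\Cc=\{k':\ell(k')>0,\ |b_{k'}|\le a_0|k'|\}$. We take $a_0$ so small that
$\Cc\subset\Qc$ and, under \eqref{eq:P}, that $\Lambda\Cc\subset\Qc$ and
$\scp{\Lambda k'}{k''}\sim|k'||k''|$ on $\Cc$. The latter is possible by
\eqref{eq:iso}. Put $A=\eta^{-1/5}\le K^{1/5}$. A tree is \emph{good} if it is
monotone, $n\le K^{1/3}$, and $k_v\in\Cc$ and $|k_v|\ge An$ for all $v$. Let
$W_{\rm good}$ be the total weight of the good trees.

\begin{lemma}\label{lm:peierls}
Assume \eqref{eq:P}. The trees with $n\le K^{1/3}$ and $\tau\le K^{1/2}$ that are not
good have total weight $\preceq\eta^{2/5}W_{\rm good}$. Without \eqref{eq:P}, the
same holds if $|c_e|$ is replaced by $C|k_v||k_{v'}|$ on the rotor edges.
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to a good tree.} Given $T$, put $Q=A(n+\tau)$, which is less
than $|k|$. A \emph{block} is a connected set $B$ of vertices. Its total momentum
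$k_B$ satisfies
\begin{equation}\label{eq:block}
  \textstyle\sum_{v\in B}|k_v|\le\ell(k_B)+\tau .
\end{equation}
The block is \emph{bad} unless $k_B\in\Cc$ and $|k_B|\ge Q$. By \eqref{eq:block}, a
bad block has $|k_B|<Q$ or $|b_{k_B}|>a_0|k_B|$. Starting from single vertices, we
merge adjacent blocks, always by the first of the following rules that applies.
\begin{itemize}
\item[(0)] Merge a null vertex that is still alone with an adjacent block containing
a non-null vertex.
\item[(1)] Merge a block with $k_B=0$ with any adjacent block.
\item[(2)] Merge a bad block $B$ with its neighbor across the boundary edge $e$ with
largest $|b_{k_e}|$.
\end{itemize}
The number $b_{k_B}$ is a signed sum of the divisors of the boundary edges and
possibly of $b_k$. Hence $\bar b_e\succeq|b_{k_B}|/n$ in rule (2). Rule (1) applies
only right after rule (2), to the block just created.

The whole tree is not a bad block, so the process ends with no bad blocks. The final
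blocks are the vertices of a good tree $T^*$, in which we give all edges the rotor
type. It has $n^*=n-j$ vertices, where $j=n_0+j_1$ and $j_1$ counts the uses of rules
(1) and (2). Its edges keep their momenta $k_e$.

The tree $T$ is recovered from $T^*$ and the following data:
\begin{itemize}
\item for each vertex of $T^*$, an ordered binary tree recording the merges and the
rules used (at most $12^i$ choices for $i$ merges);
\item the momentum $k_B$ in each use of rule (2);
\item the end vertices and the types of all edges, and the root.
\end{itemize}
The final blocks can be numbered in $n^*!$ ways, and the leaves of the binary trees
in $n!$ ways. So when we sum over these data, the factor $1/n!$ becomes $1/n^*!$. We
fix $T^*$, $\tau$ and the binary trees, and sum over the rest.

\step{Step 2: the integral}
We claim that
\begin{equation}\label{eq:Gamma}
  \Gamma(T)\le\Gamma(T^*)\prod_{e\text{ merged}}\frac{C}{n^2(K\bar b_e)^2}.
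\end{equation}
We may assume $j\ge1$. Let $\Phi^*$ be the product of the $g_*$ over the edges of
$T^*$. By \eqref{eq:edge} and $(2n^*-1)!/(2n-1)!\le(C/n)^{2j}$, it suffices to show
that the mean of $\Phi^*$ over $\Uc_n$ is at most $C^j$ times its mean over
$\Uc_{n^*}$. Both means refer to the Dirichlet law, whose density is proportional to
$\prod u_v$.

Choose one vertex in each final block, and let $\Upsilon$ be the sum of the other $j$
coordinates. Then $\Upsilon$ has the law $\mathrm{Beta}(2j,2n^*)$. The chosen
coordinates divided by $1-\Upsilon$ form a vector $u^*$, independent of $\Upsilon$,
with the Dirichlet law on $\Uc_{n^*}$. Moreover $|u_e-u^*_e|\le\Upsilon$. Applying
\eqref{eq:nopole} and \eqref{eq:siegel} to $T^*$, we get
\[
  \ln\frac{\Phi^*(u)}{\Phi^*(u^*)}\le C\Upsilon\sum_{e\in T^*}\frac1{K|b_{k_e}|}
  \le C\Upsilon\ln(n^*+1)\le n^*\Upsilon+C .
\]
The mean of $\ee^{n^*\Upsilon}$ is at most that of $(1-\Upsilon)^{-n^*}$, which equals
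$\prod_{i=0}^{2j-1}\frac{2n^*+i}{n^*+i}\le4^j$. This proves \eqref{eq:Gamma}.

\step{Step 3: the merges}
Consider a merge inside a final block of momentum $k^*$, so that $|k^*|\ge Q$. By
\eqref{eq:block}, the sum of $|c_e|$ over the ends and the type of the merged edge is
$\preceq(|k_B|+Q)|k^*|$. For rule (0) it is at most $n$. Each merge brings a factor
from \eqref{eq:Gamma}, and rules (1) and (2) also bring a factor $|\mu|$. Thus rule
(0) costs $C/n$. By Lemma~\ref{lm:arith}(c) and $n^3\le K$, rule (2) costs
\[
  \frac{C|\mu||k^*|}{K^2}\sum_{k_B}\frac{|k_B|+Q}{b_{k_B}^2}
  \preceq\frac{|\mu||k^*|}{K^2}\,(Q^3+K)\preceq\epsilon\,\frac{|k^*|}K,
  \qquad\epsilon:=|\mu|\Big(\frac Qn\Big)^3,
\]
the sum being over the bad momenta with $0<|k_B|\preceq K$.

If rule (2) creates a block of zero momentum, the lengths in this block add up to at
most $\tau$. That merge then costs only $C|\mu|Q^4/K^2$. The next one, by rule (1),
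costs $C|\mu|Q|k^*|/n^2$. The product of the two is $\preceq\epsilon^2|k^*|/K$.

Hence a final block with $i_0$ merges by rule (0) and $i_1$ other merges costs at
most $(C/n)^{i_0}(C\epsilon)^{i_1}$, with an extra factor $|k^*|/K$ if $i_1\ge1$.
Since $j_1\le n$, we also have $\epsilon^{j_1}\le(C|\mu|A^3)^{j_1}\ee^{\rho\tau/8}$.

\step{Step 4: the edges of $T^*$}
The bounds in this step are uniform in the momenta summed in Step~3. Take an edge
between final blocks $B$ and $B'$, and put $c^*=\scp{\Lambda k_B}{k_{B'}}$. For the
rotor type, the sum of $|c_e|$ over its ends is at most $Cc^*$, by \eqref{eq:block}.
We use this only when both blocks have several non-null vertices, which happens for
at most $j_1$ edges.

Otherwise, say that $B'$ has a single non-null vertex. Write $k_v=k_v^+-k_v^-$ with
$k_v^\pm\in\Qc$ and $2|k_v^-|=|k_v|-\ell(k_v)$. As $\Lambda k_{B'}\in\Qc$,
\[
  \sum_{v\in B}|\scp{k_v}{\Lambda k_{B'}}|
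  \le c^*+2\sum_{v\in B}\scp{k_v^-}{\Lambda k_{B'}}\le c^*(1+C\tau/Q).
\]
For the modified weights the corresponding inequality is immediate from
\eqref{eq:block}. The product of the factors $1+C\tau/Q$ is at most
$\ee^{C\tau/A}\le\ee^{\rho\tau/8}$.

For the pendulum type, the sum over the ends is $\#B\,\#B'\le Cc^*\,\#B\,\#B'/Q^2$.
The numbers $\#B\,\#B'/Q^2$ add up to at most $A^{-2}$. So allowing this type
multiplies our bound by at most $\ee^{C/A^2}$, and requiring it for at least one edge
multiplies it by $\Ord(A^{-2})$. The choice of the root in its block gives a factor
of at most $2$.

\step{Step 5: the sum}
The remaining factor $\ee^{-\rho\tau/4}$ is summable in $\tau$. In each block
$n\ge n^*+i_0$, and $\sum_{i_0\ge0}(C/(n^*+i_0))^{i_0}\le1+C/n^*$. Thus rule (0)
contributes a bounded factor in total. The trees with $j_1\ge1$ therefore have weight
\[
  \preceq W(T^*)\Big[\prod_B\big(1+C|\mu|A^3|k_B|/K\big)-1\Big]
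  \preceq|\mu|A^3\,W(T^*).
\]
Suppose now that $j_1=0$ and $T$ is not good. Then some pendulum edge is not merged,
because a maximal connected set of null vertices is adjacent to at least two non-null
vertices, and these lie in different blocks. Such trees have weight
$\preceq A^{-2}W(T^*)$. Both $|\mu|A^3$ and $A^{-2}$ are at most $\eta^{2/5}$, and we
conclude by summing over $T^*$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:E}]
By Lemma~\ref{lm:xi}, $|E(T)|\le C^nW(T)$ for $n\le c_1K$. Part (a) follows by summing
Lemma~\ref{lm:upper} over $n$, since $\mu_0$ is small and
$\sum_n(C\chi/n^6)^{n-1}\le\exp\{C\chi^{1/6}\}$. As $\chi^{1/6}\le K^{1/3}$, the same
lemma shows that the trees with $n>K^{1/3}$ or $\tau>K^{1/2}$ contribute
$\Ord(\exp\{-K^{1/3}\})$ to $E_k$ and to $P_k$. For the other trees
$n^2/K\le K^{-1/3}$. Lemmas~\ref{lm:xi} and~\ref{lm:peierls} and \eqref{eq:mono} now
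show that both $E_k$ and $P_k$ equal
\[
  \sum_{T\text{ good}}P(T)+\Ord\big(\eta^{1/3}(1+W_{\rm good})\big),
\]
with the modified weights if \eqref{eq:P} fails. Together with Lemma~\ref{lm:upper},
this gives (b). Under the hypotheses of (c) the sum is exactly $W_{\rm good}$, and it
remains to bound it from below.

Let $n\le K^{1/3}$ and $k=(-p,q)$. Since $\Omega$ is of constant type, any $X$
consecutive integers include one, $q'$, with $\mathrm{dist}(q'\Omega,\Z)\preceq1/X$.
So there are integer vectors $0=\bar k_0,\bar k_1,\dots,\bar k_n=k$ such that
$|b_{\bar k_i}|\preceq n/K$ and the second component of $\bar k_i$ is within $q/4n$ of
$iq/n$. The differences $\bar k_i-\bar k_{i-1}$ lie in $\Cc$ and have length
$\sim K/n$, which exceeds $An$. A path with these momenta is therefore good. On each
of its edges $c_e\succeq(K/n)^2$ and $g_*\succeq n^{-2}$. Summing over its labellings
and roots,
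\[
  W_{\rm good}\ge\frac{(c\mu K^2/n^4)^{n-1}}{2\,(2n-1)!}
  \succeq\Big(\frac{c\chi}{n^6}\Big)^{n-1}.
\]
Taking $n=\max(1,\lfloor c'\chi^{1/6}\rfloor)$ with $c'$ small gives
$W_{\rm good}\succeq\exp\{c\chi^{1/6}\}$, and (c) follows.
\end{proof}

\section{Justification of the asymptotic formula}\label{sect:justif}

\subsection{Approximation of the splitting potential}

From now on $0<\mu\le\mu_0$, and $w$, $q$, $p$, $R$ are those of
Proposition~\ref{prop:w}. The splitting is linear in $R$ up to a quadratic error. On
the real domain this error could hide the harmonic $S_2$. We avoid this by also
working on a complex domain adapted to $S_2$.

\begin{proposition}\label{prop:L}
Let $d'>0$ be small, and let $d$ be small enough in terms of $d'$. Then
$\M=\nabla(\Lc\circ\Theta)$, where $\Theta$ is a diffeomorphism of $\T^2$ with
$\mathrm D\Theta=\mathrm{Id}+\Ord(\mu\sqrt\eps)$. The splitting potential
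$\Lc=\sum_{k\ne0}\Lc_k\ee^{\ii\scp k\theta}$ is real and satisfies:
\begin{itemize}
\item[\rm(a)] $|\Lc_k|\le\mu\,\ee^{-(1-Cd')\beta_k}$ for all $k$, with $C$ depending
only on $\Omega$ and $\rho$;
\item[\rm(b)] $\Lc_k=\frac12\mu L_kE_k(\mu)+\Ord(\mu\,\ee^{-(h_1+c)K})$ for $k\in\Sc$;
\item[\rm(c)] $\Lc_{S_2}=\frac12\mu L_{S_2}E_{S_2}(\mu)+\Ord(\mu\,\ee^{-(h_2+c)K})$.
\end{itemize}
\end{proposition}

\begin{proof}
We work on domains $\Dc=\{|\im\theta_j|\le\rho-d_1,\ |\im t|\le\pi/2-d_2\}$, and put
$m=\min_{k\ne0}(d_1|k|+d_2|\nu_k|)$. We need two of them.
\begin{itemize}
\item The real domain has $(d_1,d_2)=(\rho,\pi/2)$ and $m=h_1K$.
\item The wide domain has $(d_1,d_2)=(d'K/|S_2|,\ d'K/|\nu_{S_2}|)$. By
Lemma~\ref{lm:arith}(a), its exponent $m=m_{\rm w}$ satisfies
$(1+c_0)d'K\le m_{\rm w}\le h_1K$.
\end{itemize}
We write $\Ot(a)$ for a quantity bounded by $C\mu\,\ee^{C'dK}a$, with $C'$ independent
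of $d$, on a neighborhood of $\Dc$. This neighborhood has width $20d$ at first, and
loses $d$ at each use of Cauchy's inequalities or of a change of variables. Powers of
$K$ are absorbed in the notation.

\step{Step 1: size of the error}
Let $U$ be $\widetilde F$ or a first derivative of $\widetilde w$. The kernel
$\lambda_1$ is entire, with $|\lambda_1(s+\ii y)|\preceq Z\ee^{Z|y|-s^2}$ for
$|y|\le2$. In $\int\lambda_1(s)\ee^{-\ii\nu_ks}(U_k-U_k^\pm)(t-s)\,\df s$ we move the
contour to $\im s=-(d_2-22d)\,\mathrm{sign}\,\nu_k$. Summing over $k$, and using
\eqref{eq:tiny} for the limits, we obtain
\begin{equation}\label{eq:low}
  \lambda_1*(U-U^\pm)=\Ot(\ee^{-m}\ee^{\mp\re t/2}),\qquad
  \lambda_1*U^\pm=\Ot(\ee^{-2m}).
\end{equation}
The same then holds for $\lambda$.

\step{Step 2: integral of the error}
From now on $|\re t|\le2$, and integrals in $s$ are taken along
$(t+s,\theta+\omega_\eps s)$. Let $\partial$ be $\partial_t$ or $\partial_{\theta_j}$.
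Since $\lambda_1$ is even, \eqref{eq:low} gives
\begin{equation}\label{eq:quad}
  \int_{-K^2}^{K^2}(\lambda*\widetilde F)\cdot J\partial\widetilde w\,\df s
  =\int_{-K^2}^{K^2}(\lambda_1*\widetilde F)\cdot J(\lambda_1*\partial\widetilde w)\,\df s
  +\Ot(\ee^{-2m})=\Ot(\ee^{-2m}).
\end{equation}
Indeed, the boundary terms involve only $\lambda_1*\widetilde F$ at $|s|\ge K^2/2$ and
the Gaussian tail of $\lambda_1$. By \eqref{eq:approx},
\[
  -\overline{R\cdot\partial q}
  =\partial_t\,\overline{p\cdot\partial q}+\overline{\partial(V-p\cdot Jp/2)}.
\]
The limits at $\pm\infty$ are translates of each other, so the integral of this over
$t\in\R$ vanishes. On the other hand,
$\overline{R\cdot\partial q}=\overline{(\lambda*\widetilde F)\cdot J\partial\widetilde w}
+\alpha\cdot\overline{\partial q}\,\sech^2t$, and this function is
$\Ord(\mu K^C\ee^{-|t|/2})$. Averaging \eqref{eq:quad}, first for $\partial_{\theta_j}$
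and then for $\partial_t$, we get $\alpha=\Ot(\ee^{-2m})$.

Up to $\Ot(\ee^{-2m})$, the integral of $R\cdot\partial_\theta q$ is therefore that of
$\lambda*\widetilde F_\varphi$. We integrate each harmonic by parts, bound the boundary
terms by \eqref{eq:low}, and use $\int\lambda=1$. The result is
\begin{equation}\label{eq:intR}
  \int_{-K^2}^{K^2}R\cdot\partial_\theta q\,\df s
  =\sum_{k\ne0}\A_k\,\ee^{\ii\scp k{\theta-\omega_\eps t}}+\Ot(\ee^{-2m}).
\end{equation}

\step{Step 3: the true whiskers}
By \eqref{eq:kam}, $w^{\rm T}$ solves the equation for $w^\circ$ up to the term
$\lambda*w^{\rm T}$. That equation is a contraction, so
$w^{\rm T}-w^\circ=\Ot(\ee^{-2m})$ by \eqref{eq:tiny}. Add
$(w^{\rm T}-w^\circ)(\theta+\Lambda c^-)$ to $w_\varphi$. Along
$(t+s,\theta+\omega_\eps s)$, $s\le0$, this gives a curve $q^1(s)$ that tends
exponentially to an orbit on the true torus. Its error in the equations of motion is
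$R^1=R-R^-+\Ot(\ee^{-2m}\ee^{s/2})$. The curve $q^1+JY$ gives a true orbit if
\[
  Y''=F(q^1+JY)-F(q^1)+R^1 .
\]
We impose $Y_x(0)=0$ and use the weight $\ee^{s/2}$ on $s\le0$. The operator
$Y\mapsto(Y_x''-Y_x\cos x_0(t+s),\ Y_\varphi'')$ then has a bounded inverse. It is given
by the formulas for $\G$, with both integrals for $Y_\varphi$ starting at $-\infty$. The
other terms have Lipschitz constant $\Ord(\mu)$. Hence there is a solution with
$Y,Y'=\Ot(\ee^{-m}\ee^{s/2})$, holomorphic in $(t,\theta)$.

The points with $s=0$ parameterize a piece of the unstable whisker. The differential of
$q$ has a bounded inverse, so this piece is a graph $p=p^{\rm u}(q)$, with
$p^{\rm u}\circ q-p=\Ot(\ee^{-m})$. The graph is Lagrangian, so $\mathrm Dp^{\rm u}$ is
symmetric, and
\[
  (p^{\rm u}\circ q-p)\cdot\partial_\theta q
  =Y'(0)\cdot\partial_\theta q-JY(0)\cdot\partial_\theta p+\Ot(\ee^{-2m})
  =\int_{-K^2}^0R\cdot\partial_\theta q\,\df s+\Ot(\ee^{-2m}).
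\]
The second equality holds because, by \eqref{eq:approx} and the symmetry of
$\mathrm DF$, the $s$-derivative of $Y'\cdot\partial_\theta q-JY\cdot\partial_\theta p$ is
$R^1\cdot\partial_\theta q+\Ot(\ee^{-2m}\ee^{s/2})$. The stable whisker is treated in the
same way on $s\ge0$.

Both forms $p^{\rm u,s}\cdot\df q$ are closed and have the periods of the torus. So
their difference, written in the variables $(t,\theta)$, is exact. Call it $\df\Sigma$.
Then $\df\Sigma=\Ot(\ee^{-m})$, and $\partial_\theta\Sigma$ equals the right side of
\eqref{eq:intR}.

\step{Step 4: straightening}
Here we follow \cite{Sau01}. The whiskers have the same energy, so
$\big((0,\omega_\eps)+J(p^{\rm u}+p^{\rm s})/2\big)\cdot(p^{\rm u}-p^{\rm s})=0$. In the
variables $(t,\theta)$ this reads $(D+N\cdot\nabla)\Sigma=0$, with a vector field
$N=\Ot(\ee^{-m})$. On the wide domain, restricted to $|\re t|\le1$, the operator $D$ has
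the right inverse
\[
  U_k\longmapsto\int_{t_k}^t\ee^{\ii\nu_k(t'-t)}U_k(t')\,\df t' .
\]
Here $t_k$ is the highest point of the domain on the imaginary axis if $\nu_k>0$, the
lowest one if $\nu_k<0$, and the origin if $k=0$. The exponential has modulus at most
$1$, so this inverse is bounded in the norms $\sum_k\ee^{\rho'|k|}\sup|U_k|$. By
contraction, the equation $D\Xi=N\circ(\mathrm{id}+\Xi)$ has a real-analytic solution
$\Xi=\Ot(\ee^{-m_{\rm w}})$.

The function $\Sigma\circ(\mathrm{id}+\Xi)$ is annihilated by $D$, so up to a constant it
has the form $\Lc(\theta-\omega_\eps t)$. On both domains,
\begin{equation}\label{eq:gradL}
  \nabla\Lc(\theta-\omega_\eps t)=\Ot(\ee^{-m}),\qquad
  \nabla\Lc(\theta-\omega_\eps t)
  =\sum_{k\ne0}\A_k\,\ee^{\ii\scp k{\theta-\omega_\eps t}}+\Ot(\ee^{-m-m_{\rm w}}).
\end{equation}
In the new variables the section $x=\pi$ is given by $t=\Ord(\mu\eps)$ and
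$\theta=\varphi+\Ord(\mu\eps)$, in the $C^1$ sense. We take
$\Theta(\varphi)=\theta-\omega_\eps t$.

A function of $\theta-\omega_\eps t$ bounded by $1$ on $\Dc$ has $k$-th harmonic at most
$\exp\{-\beta_k+d_1|k|+d_2|\nu_k|\}$. Take $d$ with $C'd\le c_0d'$. The first estimate in
\eqref{eq:gradL} on the wide domain gives (a), and the second one on the real domain
gives (b). On the wide domain, the second one bounds the error in (c) by
$C\mu\exp\{-h_2K+2d'K-2m_{\rm w}+C'dK\}\le C\mu\,\ee^{-(h_2+c_0d')K}$.
\end{proof}

\subsection{Critical points and proof of the theorems}

We fix $d'$ small in terms of $\vartheta$, $\Omega$ and $\rho$.

\begin{lemma}\label{lm:final}
For any phases, suppose that $|E_{S_i}(\mu)|\ge\exp\{-K^{1/2}\}$ for $i=1,2$. Then the
assertions of Theorem~\ref{thm:main} on $\M$ and $m^*$ hold with $|E_k|$ in place of
$P_k$.
\end{lemma}

\begin{proof}
Since $\mathrm D\Theta=\mathrm{Id}+\Ord(\mu\sqrt\eps)$, we may replace $\M$ by
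$\nabla\Lc$. By Proposition~\ref{prop:L}(b,c),
\[
  A_i:=2|\Lc_{S_i}|=\mu L_{S_i}|E_{S_i}|\,(1+\Ord(\ee^{-cK})),\qquad i=1,2 .
\]
The number $\max|\nabla\Lc|$ lies between the maximum and the sum of the $|k\Lc_k|$. By
Proposition~\ref{prop:L}(a) and Lemma~\ref{lm:arith}(b), the terms with $k\notin\pm\Sc$
add up to $\Ord(\ee^{-cK}A_1)$. If $h_2-h_1\ge\vartheta$, so do all the terms with
$k\ne\pm S_1$. This gives the assertions in (a).

Assume $h_3-h_2\ge\vartheta$. Since $\det(S_1,S_2)=\pm1$, the angles
$\psi_i=\scp{S_i}\theta+\arg\Lc_{S_i}$ are coordinates on $\T^2$, and the components of
$k$ in the basis $S_1,S_2$ are $\Ord(K|k|)$. As in \cite{DGG16}, we write
\[
  \Lc=A_1\cos\psi_1+A_2\cos\psi_2+\mathcal F_1(\psi_1)+\mathcal F_2(\psi),
\]
where $\mathcal F_1$ contains the higher multiples of $S_1$. By
Proposition~\ref{prop:L}(a), the $C^2$ norms of $\mathcal F_1$ and $\mathcal F_2$ are
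$\Ord(\ee^{-cK}A_1)$ and $\Ord(\ee^{-cK}\min(A_1,A_2))$. The critical points thus solve
$\sin\psi_i=\Ord(\ee^{-cK})$, $i=1,2$, with right sides that are small in $C^1$. There is
exactly one near each point of $\{0,\pi\}^2$, and no other.

At each of them the Hessian in $\theta$ has determinant $\pm A_1A_2(1+\Ord(\ee^{-cK}))$
and norm $\preceq K^2\max(A_1,A_2)$. This gives (b). If also $h_2-h_1\ge\vartheta$, the
Hessian is $\pm A_1S_1S_1^\top+\Ord(\ee^{-cK}A_1)$. Its largest eigenvalue in modulus is
then $A_1\scp{S_1}{S_1}(1+\Ord(\ee^{-cK}))$, which gives (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Lemma~\ref{lm:final} with Proposition~\ref{prop:E}(a,c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Part (a) follows from Propositions~\ref{prop:L}(a,b) and~\ref{prop:E}(a), and
Lemma~\ref{lm:arith}(b).

For (b) we use the minimum modulus theorem \cite[Ch.~I, Theorem~11]{Lev80}. It states
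that if $U$ is holomorphic for $|\mu|\le2\ee\bar\mu$, with $U(0)=1$, and $0<a<1$, then
\[
  \ln|U(\mu)|\ge-\Big(2+\ln\frac{3\ee}{2a}\Big)\ln\max_{|\mu'|=2\ee\bar\mu}|U(\mu')|
\]
for $|\mu|\le\bar\mu$ outside discs whose radii add up to at most $4a\bar\mu$. By
Proposition~\ref{prop:E}(b), $|E_{S_i}(0)|=1+\Ord(K^{-1/3})$. After dividing $\mu_0$ by
$6$, we apply the theorem to $E_{S_i}/E_{S_i}(0)$, $i=1,2$, with $a=\delta/16$. With
Proposition~\ref{prop:E}(a) we obtain $\big|\ln|E_{S_i}|\big|\le\Delta$ outside a set of
measure at most $\delta\bar\mu$. If $\bar\mu\le c\sqrt\eps$, Schwarz's lemma on the disc
$\chi\le1$ gives $|E_{S_i}|\sim1$ with no exception. Since
$\Delta\preceq K^{1/3}\ln K$, Lemma~\ref{lm:final} applies and gives (b).

For (c), take $\sigma_k=\sigma$ on $\Qc$ and $\sigma_k=0$ outside $\pm\Qc$. Put
$\zeta=\mu\ee^{-\ii\sigma}/\sqrt\eps$, and let $P^0_k$ be the polynomial \eqref{eq:Pk}
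with zero phases. By Proposition~\ref{prop:E}(b),
\[
  \ee^{\ii\sigma}E_{S_1}(\mu)=P^0_{S_1}(\sqrt\eps\,\zeta)+o(1)\qquad(\eps\to0),
\]
uniformly for bounded $\zeta$. The left side is continuous in $\zeta\ne0$. By
Proposition~\ref{prop:E}(a,c), every sequence $\eps\to0$ has a subsequence along which the
right side converges to an entire function of order at most $1/6$. This function equals
$1$ at the origin and is unbounded on the positive axis. By Hadamard's factorization
theorem it has a zero $\zeta_0\ne0$. Its winding number on a small circle around
$\zeta_0$ is positive, so $E_{S_1}$ vanishes inside that circle for all small $\eps$ in
the subsequence.

As the sequence was arbitrary, $E_{S_1}$ vanishes at some $\zeta$ with $|\zeta|\sim1$ for
every small $\eps$. If $h_2-h_1\ge\vartheta$, Proposition~\ref{prop:L}(a,b) then gives
$\max|\M|\le\mu\,\ee^{-(h_1+c)K}$.
\end{proof}

\end{document}
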